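\documentclass[aps,onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{\bf Exact Nanoptera in a Strongly Nonlinear Locally Resonant Granular Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an uncompressed chain of Hertzian beads, each carrying a linear resonator. Experiments and computations suggest that this chain supports nanoptera, i.e., traveling pulses with non-decaying oscillatory tails. We prove that such waves exist on the infinite lattice. For resonators that are light, weakly coupled or stiffly coupled, we construct symmetric nanoptera and determine the amplitude and the nonlinear frequency shift of their tails. In the light and stiff limits, the least tail amplitude is small beyond all orders. A second construction, in which the beads are separated by a gap far from the pulse, needs no small parameter. It covers every speed, every coupling and every mass ratio up to $4.6$. Finally, we show that no exact wave has a small tail on one side only, and that double-humped waves with no tails exist away from the anti-resonance condition.
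\end{abstract}

\maketitle

\section{Introduction}

A chain of elastic beads without precompression has no linear sound waves, yet it carries a strongly localized compression pulse~\cite{nesterenko}. The existence of this pulse was deduced in~\cite{mackay} from the theorem of~\cite{fw}. A convolution formulation and the doubly exponential decay of the pulse were given in~\cite{english}, and a bell-shaped profile was constructed in~\cite{sk}.

Attaching a linear resonator to each bead produces the locally resonant, or mass-in-mass (MiM), granular crystal. Here the pulse excites the resonators as it passes. In the woodpile experiments of~\cite{kim} it was followed by a persistent oscillation, the signature of a nanopteron~\cite{boyd}. Vorotnikov, Starosvetsky, Theocharis and Kevrekidis~\cite{vstk} observed one-sided tails in simulations, behind both single- and double-humped pulses. They also computed symmetric nanoptera on a finite periodic domain (see also~\cite{xks}), and posed the proof of their existence as an open problem.

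The rigorous results obtained so far concern neighboring problems. When the tail wavenumber is a multiple of $2\pi$ (anti-resonance), the tails disappear. Solitary waves were then constructed in~\cite{ksx} for Hertzian contacts and in~\cite{fgw} for smooth springs. Faver~\cite{faver} constructed MiM nanoptera for the force law $r+r^2$ and a set of small resonator masses, under a nondegeneracy hypothesis that is known near the sound speed. Like the work on diatomic lattices~\cite{faverwright,hw}, his proof follows Beale~\cite{beale} and uses a smooth force with a linear part. The Hertzian force has no linear part and is not twice differentiable at zero strain, which is the value about which the tails oscillate. For this force, Deng and Lustri~\cite{dl} described the tails by formal exponential asymptotics around a numerically fitted pulse. To our knowledge, no existence proof for Hertzian nanoptera has been given.

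In the present paper we give two. The first (Theorem~\ref{t1}) treats the traveling wave problem exactly as formulated in~\cite{vstk}, in three asymptotic limits and without any unverified hypothesis. It also yields the amplitude and frequency of the tails. The second (Theorem~\ref{t2}) allows a gap between the beads far from the pulse, and holds on a large, explicit parameter set. We then address the two other observations of~\cite{vstk}. Small one-sided tails cannot belong to an exact traveling wave (Theorem~\ref{t3}). Double-humped pulses, on the other hand, can be exact solitary waves, so that anti-resonance is not necessary for localization (Theorem~\ref{t4}).

Several of our tools have precedents. Truncating the nonlinearity in an exponentially weighted space is standard in center manifold theory; see~\cite{ik} for lattices. Our variational problem modifies that of~\cite{sk,ksx}, and waves with free flight between contacts were studied for the homogeneous chain in~\cite{james}. The nondegeneracy of the homogeneous pulse is derived from the log-concavity of a kernel, in the spirit of the total positivity arguments of~\cite{al}. Theorem~\ref{t3} quantifies the energy argument of~\cite{bgk,dl}. The cancellation of radiation between two humps is known from the asymptotic analysis of continuum models~\cite{calvo}.

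The paper is arranged as follows. Section II introduces the model. Section III reduces it to a short-range equation coupled to one oscillator and derives a first integral. Sections IV and V contain the two constructions of nanoptera. Section VI deals with one-sided and double-humped waves, and Section VII lists what remains open. The Appendix proves the properties of the homogeneous pulse that we need.

\section{Physical Model}

Let $\Delta_n$ and $d_n$ be the relative displacements (strains) of neighboring shells and of neighboring resonators. In the dimensionless form of~\cite{vstk}, they obey
\begin{equation}\label{lattice}
\ddot\Delta_n=f(\Delta_{n+1})-2f(\Delta_n)+f(\Delta_{n-1})+\kappa(d_n-\Delta_n),\qquad
\nu\ddot d_n=\kappa(\Delta_n-d_n),\qquad n\in\mathbb Z .
\end{equation}
Here $\nu>0$ is the mass ratio, $\kappa>0$ is the coupling, and $f(r)=r_+^{3/2}$ is the Hertzian force, with potential $V(r)=\frac25r_+^{5/2}$. A free shell and its resonator vibrate out of phase at the frequency $\omega=\sqrt{\kappa(1+1/\nu)}$. For a wave of speed $c>0$, we define
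\[
k=\frac\omega c,\qquad s=\frac{2(1-\cos k)}{k^2},\qquad \sigma=\frac{1+\nu s}{1+\nu}.
\]
Anti-resonance means $k\in2\pi\mathbb Z$. We substitute $(\Delta_n,d_n)=c^4\sigma^{-2}(R,S)(\xi)$ with $\xi=n-ct$, and write $F=f(R)$ and $\mathcal DF(\xi)=F(\xi+1)-2F(\xi)+F(\xi-1)$. Then (\ref{lattice}) is equivalent to
\begin{equation}\label{tw}
(R+\nu S)''=\sigma^{-1}\mathcal DF,\qquad (R-S)''+k^2(R-S)=\sigma^{-1}\mathcal DF .
\end{equation}
By a traveling wave we mean a bounded $C^2$ solution of (\ref{tw}) on the whole line.

Let $\Lambda(\xi)=(1-|\xi|)_+$. We use the following result for the chain without resonators~\cite{sk}: the equation
\begin{equation}\label{Q}
Q=\Lambda*F_0,\qquad F_0=Q^{3/2},
\end{equation}
has a positive, continuous, even solution that is non-increasing on $[0,\infty)$ and tends to zero. We fix one such $Q$. Since $Q(\xi+1)\le Q(\xi)^{3/2}$ for $\xi\ge0$, it decays faster than any exponential. Hence $\widehat F_0(k)=\int F_0(\xi)e^{-ik\xi}d\xi$ is entire, and its zeros are isolated.

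\section{Analytical Reduction of the Traveling Wave Problem}

\subsection{A short-range equation and an oscillator}

Put $H=k^{-1}\sin(k\Lambda)$. For continuous $F$, differentiation gives
\[
(\Lambda*F)''=\mathcal DF,\qquad (H*F)''+k^2H*F=\mathcal DF+k^2sF .
\]
A bounded affine function is constant, so every traveling wave can be written as
\begin{equation}\label{RS}
R+\nu S=\sigma^{-1}\Lambda*F-(1+\nu)g,\qquad R-S=\sigma^{-1}H*F+\frac{1+\nu}{\nu}Y,
\end{equation}
with a constant $g$ and a function $Y$. We introduce
\[
K=\frac{\Lambda+\nu H}{1+\nu s},\qquad b=\frac k2\,\frac{\nu s}{1+\nu s},\qquad z=Y-\frac ikY'.
\]
The second equation of (\ref{tw}) becomes $Y''+k^2Y=-2kbF$. Eliminating $S$ from (\ref{RS}), we arrive at
\begin{equation}\label{red}
R=K*F+\re z-g,\qquad z'=ikz+2ibF,\qquad F=f(R).
\end{equation}
Conversely, a bounded continuous solution of (\ref{red}) yields a traveling wave through (\ref{RS}).

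The kernel $K$ is even, Lipschitz and supported in $[-1,1]$, with $\int K=1$. The coefficient $b\in[0,k/2]$ vanishes exactly at anti-resonance. By (\ref{RS}), $-g$ is the strain between the centers of mass of neighboring cells wherever no contact acts nearby, so we call $g$ the gap. The Fourier formulation of~\cite{vstk} corresponds to $g=0$.

\subsection{A first integral}

Define
\[
J(\xi)=-\iint_{x<\xi<y}K'(y-x)F(x)F(y)\,dx\,dy .
\]
Since $K'$ is odd, $J'=F\,(K'*F)$. Differentiating the first equation of (\ref{red}) and multiplying by $F$, and then using the second, we find
\begin{equation}\label{balance}
(V(R)-J)'=FY',\qquad (|z|^2)'=-\frac{4b}kFY'.
\end{equation}
It follows that
\begin{equation}\label{I}
\mathcal I=|z|^2+\frac{4b}{k}\big(V(R)-J\big)
\end{equation}
is independent of $\xi$. The same calculation applies on any interval where $F=\widetilde V'(R)$ for another $C^1$ potential $\widetilde V$. Because $|K'|\le1/\sigma$, we also have
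\begin{equation}\label{J}
\frac{4b}k\le2,\qquad \frac{4b}{k}|J(\xi)|\le\Gamma\sup_{|x-\xi|\le1}F(x)^2,\qquad \Gamma=\frac{\nu s(1+\nu)}{(1+\nu s)^2}.
\end{equation}

\subsection{Limits of light, weakly coupled and stiffly coupled resonators}

These three limits are governed by the single parameter
\[
\epsilon=\min\{k,\ \nu k,\ \nu/k\}.
\]
Indeed, $\epsilon\le\nu$ for all $\kappa$ and $c$, while $\epsilon\le\sqrt{2\kappa}/c$ for all $\nu$, and also $\epsilon\le\nu c/\sqrt\kappa$. For $\epsilon\le1$ we claim that
\begin{equation}\label{small}
b\le2\epsilon,\qquad \|K-\Lambda\|_\infty\le5\epsilon,\qquad \Gamma\le8 .
\end{equation}
The first bound follows from $s\le\min\{1,4/k^2\}$. For the others, note that $K-\Lambda=\nu(H-s\Lambda)/(1+\nu s)$. If $k\le1$, then $s\ge1/2$ and $|H-s\Lambda|\le k^2/4$, so $|K-\Lambda|\le k^2\min\{\nu,1\}\le\epsilon$ and $\Gamma\le1/s\le2$. If $k>1$, then $\epsilon=\nu/k$ and $|H-s\Lambda|\le5/k$, while $\Gamma\le4\nu(1+\nu)/k^2\le8$.

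\section{Nanopteronic Solutions of the Gapless Chain}

Throughout this section $g=0$. All constants, including those implied by $O(\cdot)$, are independent of $\nu$, $\kappa$, $c$ and of the parameter $a$ below.

\begin{theorem}\label{t1}
There is $\epsilon_0>0$ such that, whenever $\epsilon\le\epsilon_0$ and $|a|\le\epsilon_0$, there is an even traveling wave with $g=0$ and
\begin{equation}\label{y}
Y(0)=y_0:=a-2b\int_0^\infty F_0(x)\sin kx\,dx .
\end{equation}
With $\eta=\epsilon+|a|$, it has the following properties.
\begin{enumerate}
\item[(i)] $\|R-Q\|_\infty\le C\eta$.
\item[(ii)] There is a solution $(P,\zeta)$ of (\ref{red}), periodic with some period $2\pi/\tilde k$, such that $|R-P|+|z-\zeta|\le Ce^{-\xi}$ for $\xi\ge0$.
\item[(iii)] The first integral is nonnegative. With $A=\sqrt{\mathcal I}$, $C_*=\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^{5/2}\varphi\,d\varphi$ and some phase $\theta$,
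\begin{gather}
P=A\cos(\tilde k\xi+\theta)+O(A^{3/2}),\qquad \tilde k=k+C_*bA^{1/2}+O(bA),\label{tail}\\
A=\big(1+O(\eta^{1/2})\big)\sqrt{a^2+b^2\widehat F_0(k)^2}+O(b\eta).\label{amp}
\end{gather}
\item[(iv)] $A$ is continuous in $a$, and $\min_aA\le C_N\big((1+\nu)/k\big)^N$ for every $N$.
\end{enumerate}
Conversely, every even traveling wave with $g=0$ and with $\|R-Q\|_\infty+\epsilon$ sufficiently small belongs to this family.
\end{theorem}

By (\ref{RS}), $S$ also converges exponentially to a periodic profile. For fixed $k$ and $\nu\to0$, formula (\ref{amp}) gives
\[
\min_aA=\frac{\nu(1-\cos k)}{k}\,|\widehat F_0(k)|+O(\nu^{3/2}),
\]
so the tails cannot be removed when $k$ lies outside a discrete set. On the other hand, $(1+\nu)/k=c\sqrt{\nu(1+\nu)/\kappa}$. Thus, if $\nu\to0$ or $\kappa\to\infty$ with the other physical parameters fixed, the least tail amplitude is small beyond all orders. By continuity in $a$, such amplitudes are also attained by waves with $A>0$. Finally, (\ref{tail}) shows that, away from anti-resonance, the tail frequency $c\tilde k$ is slightly larger than the value $\omega$ identified in~\cite{vstk}.

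The proof occupies the rest of this section. We solve a truncated problem in a space that permits exponential growth, and then use the first integral to show that the truncation never acts. Only Lipschitz estimates on the nonlinear terms are needed for this.

Let $X$ and $X_+$ be the spaces of continuous functions on $\mathbb R$ with finite norms $\sup e^{-|\xi|}|v|$ and $\sup e^{\xi}|v|$, respectively. Integrating the oscillator from $0$ or from $+\infty$ leads to the operators
\[
\mathcal Mv=K*v-2b\int_0^\xi\sin k(\xi-x)\,v(x)\,dx,\qquad
\mathcal M_+v=K*v+2b\int_\xi^\infty\sin k(\xi-x)\,v(x)\,dx .
\]
By (\ref{small}), they differ from $v\mapsto\Lambda*v$ by $O(\epsilon)$ in the operator norms of $X$ and $X_+$, respectively. The same bounds hold for piecewise continuous arguments. We set $Lv=\Lambda*(f'(Q)v)$. Lemma~\ref{nondeg} of the Appendix shows that $I-L$ is invertible on the even functions of $X$, and on the even functions of the space $C_b$ of bounded continuous functions.

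The truncated force is $f_\delta(r)=f(\min\{r,2\delta\})$, with potential $V_\delta(r)=\int_0^rf_\delta\ge0$. Its Lipschitz constant is at most $3\sqrt\delta$. We first fix $\delta>0$ small, and then choose $\epsilon_0$ small depending on $\delta$.

\subsection{The periodic tails}

\begin{lemma}\label{periodic}
Let $\delta$ be small and $\epsilon\le1$. Suppose that $P\in X$ and $\zeta$ satisfy
\begin{equation}\label{trunc}
P=K*f_\delta(P)+\re\zeta,\qquad \zeta'=ik\zeta+2ibf_\delta(P).
\end{equation}
Then $(P,\zeta)$ is periodic, its first integral equals $A^2$ for some $A\ge0$, and
\[
A/2\le|\zeta|\le2A,\qquad |\zeta|=A\big(1+O(A^{1/2})\big),\qquad |P|\le4A .
\]
If $A\le\delta/2$, then $(P,\zeta)$ solves (\ref{red}) and satisfies (\ref{tail}).
\end{lemma}

{\it Proof.} We have $P=\re(\zeta(0)e^{ik\xi})+\mathcal Mf_\delta(P)$. For small $\delta$, the right side is a contraction on $X$ with constant at most $1/2$. Hence $\zeta(0)$ determines the solution, and $\|P\|_X\le2|\zeta(0)|$. The system is translation invariant, so the same holds with any base point:
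\begin{equation}\label{local}
|P(x)|\le2|\zeta(\xi)|e^{|x-\xi|}\qquad\text{for all }x,\xi .
\end{equation}
If $\zeta$ vanishes somewhere, the solution is zero and there is nothing to prove.

Otherwise write $\zeta=\rho e^{i\varphi}$. By (\ref{local}), $f_\delta(P)\le C\min\{\delta,\rho(\xi)\}^{1/2}\rho(\xi)$ on $[\xi-1,\xi+1]$. Thus (\ref{I}) and (\ref{J}), with $V_\delta$ in place of $V$, give $\mathcal I=\rho^2\big(1+O(\min\{\delta,\rho\}^{1/2})\big)$. This proves the bounds on $\zeta$ and $P$.

The angle satisfies
\[
\varphi'=k+2b\rho^{-1}f_\delta(P)\cos\varphi\ge k/2,
\]
because $2b\le k$. At a point $\xi_0$ where $\varphi\in\pi\mathbb Z$, the reflected pair $(P(2\xi_0-\xi),\bar\zeta(2\xi_0-\xi))$ solves (\ref{trunc}) with the same value of $\zeta(\xi_0)$. It therefore coincides with $(P,\zeta)$. Reflecting at two consecutive such points shows that the solution is periodic, and that $\varphi$ increases by $2\pi$ over the resulting period.

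If $A\le\delta/2$, then $f_\delta(P)=f(P)$. Moreover $P=A\cos\varphi+O(A^{3/2})$, so
\[
\varphi'=k+2bA^{1/2}(\cos\varphi)_+^{5/2}+O(bA).
\]
Expanding the period $2\pi/\tilde k=\int_0^{2\pi}d\varphi/\varphi'$ gives the formula for $\tilde k$. The function $\varphi-\tilde k\xi$ has a period of at most $4\pi/k$ and derivative $O(bA^{1/2})$, so it is constant up to $O(A^{1/2})$. This gives the formula for $P$. \eop

\subsection{The core}

Choose $\ell>0$ with $Q(\ell)=\delta$, and define a modified force $\tilde f(\xi,r)$ as follows. For $|\xi|>\ell$ it is $f_\delta(r)$. For $|\xi|\le\ell$ it equals $f(r)$ when $|r-Q(\xi)|\le\delta$, and is continued along the tangent lines outside this interval. For every $\xi$, we then have $\tilde f(\xi,r)=f(r)$ whenever $|r-Q(\xi)|\le\delta$. Writing
\[
R=Q+u,\qquad F=\tilde f(\xi,Q+u)=F_0+f'(Q)u+\mathcal N(u),
\]
we see that $\mathcal N(0)=0$ and that $\mathcal N$ is pointwise Lipschitz with constant $3\sqrt\delta$.

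The equation $R=y_0\cos k\xi+\mathcal MF$ for even $R$ now reads
\begin{equation}\label{fixed}
u=(I-L)^{-1}\big[y_0\cos k\xi+\Lambda*\mathcal N(u)+\mathcal MF-\Lambda*F\big].
\end{equation}
On the even functions of $X$, the right side has Lipschitz constant $C(\sqrt\delta+\epsilon)\le1/2$. There is therefore a unique solution. It depends continuously on $a$ and satisfies $\|u\|_X\le C\eta$. We define $z$ by $z'=ikz+2ibF$ and $z(0)=y_0$.

For $\epsilon_0$ small, we have $|u|\le\delta$ on $[-\ell-2,\ell+2]$ and $|z(\ell+1)|\le\delta^2$. In particular, $F=f(R)$ on that interval, and $F$ is continuous. For $\xi\ge\ell$ we have $0\le F=f_\delta(R)\le(2\delta)^{3/2}$. The first integral with potential $V_\delta$ is constant on $[\ell+1,\infty)$, so (\ref{J}) gives
\[
|z(\xi)|^2\le|z(\ell+1)|^2+2V(2\delta)+2\Gamma(2\delta)^3\le C\delta^{5/2},\qquad \xi\ge\ell+1,
\]
with $C$ independent of $\delta$. Consequently $|R|\le|K*F|+|z|\le C\delta^{5/4}\le\delta$ there. Thus $F=f(R)$ everywhere, and we have obtained a bounded solution of (\ref{red}). From now on $\delta$ is fixed.

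The converse statement of the theorem also follows. An even wave with $g=0$ and $\|R-Q\|_\infty\le\delta$ solves (\ref{fixed}), with $y_0=R(0)-(K*F)(0)=O(\|R-Q\|_\infty+\epsilon)$.

\subsection{Matching the core to the tails}

The function $F-f_\delta(R)$ is bounded and supported in $[-\ell,\ell]$. Hence
\[
w=\mathcal M_+\big(F-f_\delta(R-w)\big)
\]
is a fixed point equation for a contraction on $X_+$, and its solution obeys $|w|\le Ce^{-\xi}$. Put
\[
P=R-w,\qquad G=F-f_\delta(P),\qquad \zeta=z+2ib\int_\xi^\infty e^{ik(\xi-x)}G(x)\,dx .
\]
Then $P\in X$, $|G|\le Ce^{-\xi}$ and $|z-\zeta|\le Cbe^{-\xi}$. Substitution shows that $(P,\zeta)$ solves (\ref{trunc}). Since $|\zeta(0)|\le C\eta$, Lemma~\ref{periodic} applies with $A\le C\eta\le\delta/2$. This proves (ii) and (\ref{tail}). Letting $\xi\to\infty$ shows that $(R,z)$ and $(P,\zeta)$ have the same first integral $A^2$. Evaluating it for $(R,z)$ at $\xi=0$ shows that $A$ is continuous in $a$.

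We now know that $|Y|\le C\eta$ for $\xi\ge0$, and hence everywhere. The bounded even function $u$ satisfies
\[
(I-L)u=Y+\Lambda*\mathcal N(u)+(K-\Lambda)*F .
\]
Inverting $I-L$ in $C_b$ and absorbing the term $\Lambda*\mathcal N(u)$ proves (i).

It follows that $|G-F_0|\le C(\eta Q^{1/2}+\eta^{3/2})$. We use this bound on $[0,\ln(1/\eta)]$, and the bound $Ce^{-\xi}$ beyond, to obtain $\int_0^\infty|G-F_0|\le C\eta$. By (\ref{y}),
\[
\zeta(0)=y_0+2ib\int_0^\infty e^{-ikx}F_0(x)\,dx+O(b\eta)=a+ib\widehat F_0(k)+O(b\eta).
\]
Since $\widehat F_0(k)$ is real, Lemma~\ref{periodic} gives (\ref{amp}).

\subsection{Smallness of the tails beyond all orders}

Fix $N\ge1$ and put $h=(1+\nu)/k$, so that $\epsilon\le h$ and $1/k\le h$. Constants may now depend on $N$. Since $A$ is bounded, it suffices to consider small $h$. We construct a localized approximate solution and compare it with an exact one.

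Let $\mathcal C_t$ be the class of smooth functions $v$ with $|v^{(n)}|\le C_{n,\tau}Q^\tau$ for all $n\ge0$ and all $\tau<t$. Clearly $\mathcal C_t\,\mathcal C_{t'}\subset\mathcal C_{t+t'}$. By (\ref{small}) and Lemma~\ref{classes} of the Appendix, the operator
\[
\mathcal Tv=\frac1h\Big[(K-\Lambda)*v-\frac{2b}k\sum_{j=0}^N(-k^{-2}\partial_\xi^2)^jv\Big]
\]
maps $\mathcal C_{3/2}$ to $\mathcal C_1$, with bounds independent of the parameters.

Treating $\mathcal T$ as fixed, we solve $R=\Lambda*f(R)+h\mathcal Tf(R)$ order by order, with $R=Q+\sum_{j\ge1}h^jR_j$ and $f(R)=\sum_{j\ge0}h^jF_j$. Here $F_j=f'(Q)R_j+G_j$, where $G_j$ is a linear combination of the products $Q^{3/2-m}R_{j_1}\cdots R_{j_m}$ with $m\ge2$ and $j_1+\dots+j_m=j$. The equations are
\[
(I-L)R_j=\Lambda*G_j+\mathcal TF_{j-1},\qquad 1\le j\le N .
\]
By Lemma~\ref{classes} and induction, they have even solutions with $R_j\in\mathcal C_1$ and $F_j\in\mathcal C_{3/2}$, again with uniform bounds. Set
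\[
R^N=Q+\sum_{j=1}^Nh^jR_j,\qquad \Phi=\sum_{j=0}^Nh^jF_j,\qquad Y^N=-\frac{2b}k\sum_{j=0}^N(-k^{-2}\partial_\xi^2)^j\Phi .
\]

Although $f$ is not smooth at zero, we claim that $|f(R^N)-\Phi|\le Ch^N$ on the whole line. At a given $\xi$ we have $|R_j/Q|\le\mu^j$, where $\mu=CQ^{-1/(2N)}\ge1$. The function $t\mapsto(1+\sum_{j=1}^Nt^jR_j/Q)^{3/2}$ is analytic and bounded by $2$ for $|t|\le1/(3\mu)$. Its Taylor coefficients are therefore at most $2(3\mu)^j$ in modulus, and for $j\le N$ they equal $F_j/F_0$. If $h\mu\le1/6$, this gives $|f(R^N)-\Phi|\le CF_0(h\mu)^{N}$. If $h\mu>1/6$, both $f(R^N)$ and $|\Phi|$ are at most $CF_0(h\mu)^{3N/2}$. In either case the error is at most $CF_0\mu^{2N}h^N\le Ch^N$, as claimed.

With $z^N=Y^N-i(Y^N)'/k$, we conclude that, uniformly in $\xi$,
\[
R^N=K*f(R^N)+\re z^N+O(h^N),\qquad (z^N)'=ikz^N+2ibf(R^N)+O(h^N).
\]
Choose $a$ so that $y_0=Y^N(0)$. For small $h$ we have $|a|\le Ch\le\epsilon_0$ and $|R^N-Q|\le\delta$. Hence $R^N-Q$ solves (\ref{fixed}) up to an error $O(h^N)$ in $X$. The contraction property gives $|R-R^N|\le Ch^Ne^{|\xi|}$, and integrating the oscillator gives the same bound for $z-z^N$. For every $\xi\ge0$, therefore,
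\[
A/2\le|\zeta|\le|\zeta-z|+|z-z^N|+|z^N|\le C(e^{-\xi}+h^Ne^\xi).
\]
Taking $e^{-\xi}=h^{N/2}$ gives $A\le Ch^{N/2}$. As $N$ is arbitrary, this proves (iv) and completes the proof of Theorem~\ref{t1}. \eop

\section{Nanopteronic Solutions Without a Small Parameter}

If the gap exceeds the tail amplitude, the shells do not touch in the tails. This allows a variational construction which does not rely on closeness to $Q$.

\begin{theorem}\label{t2}
Suppose that
\begin{equation}\label{cond}
1+\nu\,\frac{\sin k}{k}>0,
\end{equation}
i.e., that $K(0)>0$. Choose any $\alpha>0$ and $\gamma$ with $\min\{b,b^2/\alpha\}<\gamma<K(0)$. Then there is a traveling wave whose force $F$ is nonzero and compactly supported, and for which
\[
R(\xi)=-g+A\cos(k\xi+\theta_\pm)\quad\text{for all large }\pm\xi,\qquad 0<\alpha M\le A<g\le(\gamma+3\alpha)M,
\]
where $M=\int F$. If $\nu\le4.6$ and $\vartheta=(5-\nu)/3-4(b+\gamma+4\alpha)$ is positive, then $M\le64\vartheta^{-5}$ and $\max R\ge1$.
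\end{theorem}

Admissible $\alpha$ and $\gamma$ always exist under (\ref{cond}), since $\alpha$ may be large. Because $\sin x/x>-0.2173$, condition (\ref{cond}) holds for {\it every} $c$ and $\kappa$ when $\nu\le4.6$. For heavier resonators it excludes only finitely many intervals of $k$, all contained in $(\pi,\nu]$. The tails of these waves have exactly the frequency $\omega$.

For general parameters the tails need not be small, but they can be made small when $b$ is. As an example, take the values $\nu=0.05$ and $\kappa=c=1$ used for the computed nanopteron of~\cite{vstk}. Then $k=\sqrt{21}$ and $b<0.0124$. With $\gamma=0.0124$ and $\alpha=10^{-4}$ we find $\vartheta>1.54$, and hence $0<A<g<0.1\max R$.

{\it Proof.} Let $\mathcal W$ be the integral operator with the continuous symmetric kernel
\[
W(x,y)=K(x-y)-b\sin k|x-y|-\alpha(2-\cos kx-\cos ky)-\gamma .
\]
We have $|\sin k(x-y)|\le|\sin kx|+|\sin ky|$, and
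\[
b|\sin t|-\alpha(1-\cos t)\le b|\sin t|-\frac\alpha2\sin^2t\le\frac{b^2}{2\alpha}.
\]
Together with the trivial bound $|\sin|\le1$, this gives
\begin{equation}\label{W}
W(x,y)\le K(x-y)-\gamma_0,\qquad \gamma_0=\gamma-\min\{b,b^2/\alpha\}>0 .
\end{equation}

Put $n_0=\|K\|_\infty/\gamma_0$ and $T=n_0(5+2\pi/k)+2\pi/k+1$. Consider
\[
\Sigma=\sup\Big\{\int F\,\mathcal WF:\ F\ge0,\ \operatorname{supp}F\subset[-T,T],\ \|F\|_{5/3}\le1\Big\}.
\]
Since $W(0,0)=K(0)-\gamma>0$, we have $\Sigma>0$. The admissible set is weakly compact in $L^{5/3}(-T,T)$, and the quadratic form is weakly continuous on it because its kernel is continuous. Hence a maximizer exists, and it has norm one. Any maximizer also maximizes $\int F\mathcal WF-\Sigma\|F\|_{5/3}^2$ among all $F\ge0$ supported in $[-T,T]$. Its first variation gives $\mathcal WF\le\Sigma F^{2/3}$, with equality where $F>0$. Thus, after modification on a null set,
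\begin{equation}\label{EL}
\Sigma F^{2/3}=(\mathcal WF)_+\qquad\text{on }[-T,T].
\end{equation}

We next remove the restriction to $[-T,T]$. At any point where $F(x)>0$, (\ref{W}) and (\ref{EL}) imply
\[
\|K\|_\infty\int_{x-1}^{x+1}F>\gamma_0\int F .
\]
A set of such points with mutual distances at least $2$ therefore has at most $n_0$ elements. Taking a maximal one, we cover the support of $F$ by at most $n_0$ intervals of length $4$.

Suppose that two consecutive components of this cover are more than $1+2\pi/k$ apart. We translate the part of $F$ on the right by a multiple of $2\pi/k$, so that their distance falls in $(1,1+2\pi/k]$. This changes neither the norm nor the quadratic form, since $K$ does not couple the two parts and the remaining terms are periodic. After closing all such spaces, we translate the whole function by a multiple of $2\pi/k$. The result is a maximizer supported in $[0,T-1]$. It satisfies (\ref{EL}), and for $|x|>T$ we have $\mathcal WF\le-\gamma_0\int F<0$. Hence (\ref{EL}) holds on all of $\mathbb R$.

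Now replace $F$ by $\Sigma^{-3}F$ and set $R=\mathcal WF$. Then $F=f(R)$ and $\int R_+^{5/2}=\Sigma^{-5}$. Moreover, (\ref{red}) holds with
\[
Y=\alpha M\cos k\xi-b\int\sin k|\xi-y|\,F(y)\,dy,\qquad g=\int\big[\gamma+\alpha(2-\cos ky)\big]F(y)\,dy\le(\gamma+3\alpha)M .
\]
For large $\pm\xi$ we have $z=z_\pm e^{ik\xi}$, where $z_\pm=\alpha M\pm ib\widehat F(k)$. The first integral gives $|z_+|=|z_-|=:A$. Since $z_++z_-=2\alpha M$, we obtain $A\ge\alpha M$. Since $R\le-\gamma_0M$ in the tails, $A<g$.

Finally, let $\nu\le4.6$, so that $0\le K\le(1+\nu)\Lambda$. By (\ref{W}), $R_+\le K*F$. As $\int K=1$, this yields $\max R\ge1$ and $\int R_+\le M$. H\"older's inequality gives
\[
M^3\le\Big(\int R_+\Big)^2\int R_+^{5/2}\le M^2\Sigma^{-5}.
\]
Testing the variational problem with the indicator function of $[-1,1]$, we find
\[
2^{6/5}\Sigma\ge2-\int|\xi|K(\xi)\,d\xi-4(b+\gamma+4\alpha)\ge\vartheta .
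\]
Hence $M\le64\vartheta^{-5}$. \eop

\section{One-Sided Tails and Double-Humped Solitary Waves}

\subsection{Absence of small one-sided tails}

In the simulations of~\cite{vstk}, the chain ahead of the pulse is undisturbed and a small tail follows it. The first integral shows that such a state is not an exact traveling wave.

\begin{theorem}\label{t3}
For arbitrary $\nu,\kappa,c>0$, let $(R,S)$ be a traveling wave that tends to zero as $\xi\to+\infty$. Then either it also tends to zero as $\xi\to-\infty$, or
\[
\limsup_{\xi\to-\infty}|R|\ge\big(\|K\|_1+\sqrt\Gamma\big)^{-2}.
\]
\end{theorem}

{\it Proof.} By (\ref{RS}), $g=0$ and $Y\to0$ at $+\infty$. Then $Y''\to0$, and hence $Y'\to0$. Thus $\mathcal I=0$, and (\ref{J}) gives $|z(\xi)|\le\sqrt\Gamma\sup_{|x-\xi|\le1}F(x)$ for all $\xi$. By (\ref{red}), the number $m=\limsup_{\xi\to-\infty}|R|$ satisfies $m\le(\|K\|_1+\sqrt\Gamma)m^{3/2}$. If $m=0$, then $z$ and $S$ tend to zero as well. \eop

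For $\nu\le4.6$ we have $\|K\|_1=1$ and $\Gamma\le(1+\nu)/4$, so the threshold exceeds $1/5$.

\subsection{Solitary waves away from anti-resonance}

It was noted in~\cite{xks} that a localized wave requires either $k\in2\pi\mathbb Z$ or $\widehat F(k)=0$. The existence theorems of~\cite{ksx,fgw} concern the first alternative. We show that the second one also occurs.

\begin{theorem}\label{t4}
Fix $k>0$ with $k\notin2\pi\mathbb Z$ and $\widehat F_0(k)\ne0$. For every large integer $j$ there are $\nu_j\in(0,e^{-j})$ and $q_j=(j+\frac12)\pi/k+o(1)$ with the following property. For $\nu=\nu_j$, any $\kappa>0$ and $c=\omega/k$, there is an even traveling wave with $R$ and $S$ decaying exponentially and
\[
\sup_\xi|R(\xi)-Q(|\xi|-q_j)|\le Ce^{-j}.
\]
\end{theorem}

The spacing of the humps makes their radiation cancel. The mass ratio balances their interaction through the resonators against their interaction through the contacts.

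{\it Proof.} Constants may depend on $k$. Let $(q,\nu)$ range over the rectangle $[j\pi/k,(j+1)\pi/k]\times[0,e^{-j}]$, with $K=\Lambda$ and $b=0$ at $\nu=0$. Let $X_0$ be the space of continuous functions with finite norm $\sup e^{x_+}|u(x)|$. Fix $\psi\in C^1$, supported in $[-1,1]$, with $\int F_0\psi'=1$. For $u\in X_0$, put $R(\xi)=(Q+u)(|\xi|-q)$ and $F=f(R)$. We first solve
\begin{equation}\label{LS}
R=\mathcal M_+F+\lambda\psi(\xi-q),\qquad \xi\ge0,
\end{equation}
for $u$ and a real number $\lambda$.

For $x\ge-q$, define $\mathcal E(u)(x)=(\mathcal M_+F)(x+q)-Q(x)-Lu(x)$, and extend this function by its value at $-q$ to $x<-q$. It suffices to solve $(I-L)u-\lambda\psi=\mathcal E(u)$. On $[-q,\infty)$ we can write
\[
\mathcal E(u)=\Lambda*\big[f(Q+u)-F_0-f'(Q)u\big]+\Lambda*\big[F(\cdot+q)-f(Q+u)\big]+\big(\mathcal M_+F-\Lambda*F\big)(\cdot+q).
\]
The middle term vanishes for $x\ge1-q$. It involves $Q+u$ only on $[-q-1,1-q]$, where $Q\le e^{-j}$ for large $j$. Hence $\|\mathcal E(0)\|\le Ce^{-j}$. On a ball of radius $r\le1$ in $X_0$, the three terms have Lipschitz constants at most $C\sqrt r$, $C\sqrt{r+e^{-j}}$ and $Cje^{-j}$. We apply the right inverse given by Lemma~\ref{nondeg} and take $r$ to be a large multiple of $e^{-j}$. The contraction principle gives a solution with $\|u\|\le Ce^{-j}$. For fixed $u$, $\mathcal E(u)\in X_0$ is continuous in $(q,\nu)$, so the solution $(u,\lambda)$ is continuous in $(q,\nu)$ too.

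For $\xi\ge0$, set
\[
z=-2ib\int_\xi^\infty e^{ik(\xi-x)}F(x)\,dx,\qquad Y=\re z,\qquad E=\int_0^\infty e^{-ikx}F(x)\,dx .
\]
Then $z'=ikz+2ibF$, $z(0)=-2ibE$ and $\mathcal M_+F=K*F+Y$. If $\re E=0$, then $Y'(0)=0$ and $Y$ extends to an even $C^2$ function. If also $\lambda=0$, we have an exponentially decaying solution of (\ref{red}) with $g=0$. It remains to satisfy these two scalar conditions.

Uniformly on the rectangle, as $j\to\infty$,
\begin{equation}\label{E}
E=e^{-ikq}\widehat F_0(k)+o(1).
\end{equation}
Thus $\re E$ has opposite signs on the sides $q=j\pi/k$ and $q=(j+1)\pi/k$.

To find the sign of $\lambda$, we repeat the calculation (\ref{balance}) for (\ref{LS}) and integrate over $(0,\infty)$:
\begin{equation}\label{lambda}
\lambda\int_0^\infty F(\xi)\psi'(\xi-q)\,d\xi=J(0)-V(R(0))-kb|E|^2 .
\end{equation}
The integral on the left is $1+o(1)$. On the side $\nu=e^{-j}$ we have $b\ge e^{-j}/C$, because $k\notin2\pi\mathbb Z$. Also $R=O(e^{-j})$ on $[-1,1]$, so $J(0)=O(e^{-3j})$. By (\ref{E}), $\lambda<0$ on this side.

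On the side $\nu=0$, we have $R=\Lambda*F\ge0$ for $|\xi|\le q-1$, and $J-V(R)$ is constant there. A zero of $R$ in this interval would force $F$ to vanish within distance one of it, and hence $R$ to vanish on the whole interval. This is impossible, since $R(q-1)=Q(1)+o(1)$. Let $\xi_*$ be a point where $R$ attains its minimum $R_*>0$ on the interval. Since $R(0)=o(1)$, while $R\ge Q(2)/2$ for $q-2\le|\xi|\le q-1$, we have $|\xi_*|<q-2$. Therefore $F\ge F(\xi_*)$ on $[\xi_*-1,\xi_*+1]$. Integrating over the triangle $x,y>0$, $x+y<1$, we get
\[
J(\xi_*)=\iint F(\xi_*-x)F(\xi_*+y)\ge\frac{F(\xi_*)}2\iint\big[F(\xi_*-x)+F(\xi_*+y)\big]=\frac{F(\xi_*)}2(\Lambda*F)(\xi_*)=\frac12R_*^{5/2}.
\]
This exceeds $V(R_*)=\frac25R_*^{5/2}$, so (\ref{lambda}) gives $\lambda>0$ on this side.

The Poincar\'e--Miranda theorem states that two continuous functions on a rectangle have a common zero if one has opposite signs on the vertical sides and the other on the horizontal sides. It provides a point $(q_j,\nu_j)$ with $\re E=\lambda=0$. The strict signs of $\lambda$ give $0<\nu_j<e^{-j}$, and (\ref{E}) gives the location of $q_j$. \eop

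\section{Conclusions and Future Challenges}

We have shown that the uncompressed Hertzian MiM chain carries exact nanoptera. Without a gap, they exist for light, weakly coupled and stiffly coupled resonators, and their tails obey (\ref{tail}) and (\ref{amp}). With a gap, they exist under the explicit condition (\ref{cond}), and their tails are exactly harmonic. The first integral (\ref{I}) excludes small one-sided tails, and it selects the mass ratios at which two pulses bind into a solitary wave.

Several questions remain. We have not computed $\epsilon_0$, so Theorem~\ref{t1} does not certify the particular gapless profile shown in~\cite{vstk}. At those parameter values, our existence statement is Theorem~\ref{t2}, with a small positive gap. We do not know whether (\ref{cond}) can be dropped. Theorem~\ref{t1}(iv) is an upper bound, and it does not establish the exponential asymptotics proposed in~\cite{dl}. Finally, the stability of all these waves is open, as is the question of whether the family of Theorem~\ref{t4} continues to the double-humped pulse seen in the simulations of~\cite{vstk}.

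\section{Appendix}

Here we prove two facts about the pulse (\ref{Q}) and its linearization $Lv=\frac32\Lambda*(Q^{1/2}v)$. Since $Q>0$ and $Q''=\mathcal DF_0$, the pulse is smooth. Also $LQ=\frac32Q$ and $LQ'=Q'$.

\begin{lemma}\label{nondeg}
In each of $X$, $C_b$ and $X_0$, the kernel of $I-L$ is spanned by $Q'$. The operator $I-L$ is boundedly invertible on the even functions of $X$ and of $C_b$. For $\psi$ as in Section VI, the map $(u,\lambda)\mapsto(I-L)u-\lambda\psi$ from $X_0\times\mathbb R$ to $X_0$ has a bounded right inverse.
\end{lemma}

{\it Proof.} In each space, $|Lv|+|(Lv)'|\le C\|v\|e^{-2|x|}$, so $L$ is compact. Let $Lv=v$, and put $\phi=v/Q$ and
\[
\Omega(x;y,w)=\Lambda'(x-y)\Lambda(x-w)-\Lambda(x-y)\Lambda'(x-w).
\]
This function is antisymmetric in $(y,w)$. It vanishes almost everywhere outside the set where $y,w\in(x-1,x+1)$. Inside that set it is positive for $w<y$, because $\Lambda'/\Lambda$ is strictly decreasing on $(-1,1)$. From $v=\frac32\Lambda*(F_0\phi)$ and $Q=\Lambda*F_0$, we obtain
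\begin{equation}\label{wronsk}
Q^2\phi'=v'Q-vQ'=\frac32\iint_{w<y}\Omega\,F_0(y)F_0(w)\big[\phi(y)-\phi(w)\big]dy\,dw=\int D(x,t)\phi'(t)\,dt,
\end{equation}
where
\[
D(x,t)=\frac32\iint_{w<t<y}\Omega\,F_0(y)F_0(w)\,dy\,dw=\frac32\big(U_t'Q-U_tQ'\big)(x),\qquad U_t=\Lambda*(F_0\mathbf 1_{(t,\infty)}).
\]
The kernel $D$ is continuous, positive for $|x-t|<1$, and zero otherwise. Integrating by parts and using $\Lambda*F_0'=Q'$, we find
\begin{equation}\label{mass}
\int Q^{1/2}(x)D(x,t)\,dx=-\frac52\int F_0'U_t=-\frac52\int_t^\infty F_0Q'=Q(t)^{5/2}.
\end{equation}

By (\ref{wronsk}), $Q^2(x)|\phi'(x)|\le\int D(x,t)|\phi'(t)|\,dt$. By (\ref{mass}), the two sides have the same integral against $Q^{1/2}$. This integral is finite, because $Q^2\phi'$ is bounded. The two sides are therefore equal for every $x$. If $\phi'$ vanishes at a point, it then vanishes within distance one of that point, and hence everywhere. In that case $v$ is a multiple of $Q$, and $LQ=\frac32Q$ forces $v=0$. Thus $v\mapsto\phi'(0)$ is injective on the kernel, which must be spanned by $Q'$.

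Since $Q'$ is odd, the Fredholm alternative gives invertibility on even functions. On $X_0$, the range of $I-L$ has codimension one and is annihilated by $v\mapsto\int F_0'v$. As $\int F_0'\psi=-1$, the augmented map is onto. Its kernel is finite-dimensional, so it has a bounded right inverse. \eop

\begin{lemma}\label{classes}
For every real $t$, $Q^t\in\mathcal C_t$. For $t>0$, convolution with a bounded function supported in $[-1,1]$ maps $\mathcal C_t$ to $\mathcal C_{2t/3}$. The operator $(I-L)^{-1}$ preserves the even functions of $\mathcal C_1$. In both mappings, the constants of the image depend only on those of the argument and on the supremum of the convolution kernel.
\end{lemma}

{\it Proof.} Suppose that the derivatives of $Q$ up to order $N$ are bounded, as they are for $N=2$. On a half-line, the Landau--Kolmogorov inequality reads $\|v^{(n)}\|_\infty\le C\|v\|_\infty^{1-n/N}\|v^{(N)}\|_\infty^{n/N}$ for $n\le N$. We apply it on $[|x|,\infty)$, where $Q\le Q(x)$, and obtain $|Q^{(n)}(x)|\le CQ(x)^{1-n/N}$. The chain rule then gives $|(Q^t)^{(n)}|\le CQ^{t-n/N}$ for $n\le N$. In particular, $F_0$ has $N$ bounded derivatives, so $Q$ has $N+2$. By induction these estimates hold for every $N$, which proves the first assertion.

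Next, $F_0(x-1)+F_0(x+1)=Q''(x)+2F_0(x)\le C_\tau Q(x)^\tau$ for every $\tau<1$. By monotonicity,
\[
\sup_{|y-x|\le1}Q(y)^{3/2}\le C_\tau Q(x)^\tau .
\]
Since derivatives commute with convolution, the second assertion follows.

Finally, let $v\in\mathcal C_1$ be even, and let $u=Lu+v$ be the bounded even solution given by Lemma~\ref{nondeg}. As $L$ gains a derivative, all derivatives of $u$ are bounded, so $u\in\mathcal C_0$. By the first two assertions, $L$ maps $\mathcal C_t$ to $\mathcal C_{(2t+1)/3}$ for $t\ge0$. The iterates of $t\mapsto(2t+1)/3$ increase from $0$ to $1$, so $u\in\mathcal C_1$. \eop

\begin{thebibliography}{99}
\bibitem{nesterenko} V. F. Nesterenko, {\it Dynamics of Heterogeneous Materials} (Springer, New York, 2001).
\bibitem{mackay} R. S. MacKay, Phys. Lett. A {\bf 251}, 191 (1999).
\bibitem{fw} G. Friesecke and J. A. D. Wattis, Commun. Math. Phys. {\bf 161}, 391 (1994).
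\bibitem{english} J. M. English and R. L. Pego, Proc. Amer. Math. Soc. {\bf 133}, 1763 (2005).
\bibitem{sk} A. Stefanov and P. G. Kevrekidis, J. Nonlinear Sci. {\bf 22}, 327 (2012); arXiv:1105.3364.
\bibitem{kim} E. Kim, F. Li, C. Chong, G. Theocharis, J. Yang and P. G. Kevrekidis, Phys. Rev. Lett. {\bf 114}, 118002 (2015).
\bibitem{boyd} J. P. Boyd, {\it Weakly Nonlocal Solitary Waves and Beyond-All-Orders Asymptotics} (Kluwer, Dordrecht, 1998).
\bibitem{vstk} K. Vorotnikov, Y. Starosvetsky, G. Theocharis and P. G. Kevrekidis, Physica D {\bf 365}, 27 (2018); arXiv:1709.08629.
\bibitem{xks} H. Xu, P. G. Kevrekidis and A. Stefanov, J. Phys. A {\bf 48}, 195204 (2015); arXiv:1412.5462.
\bibitem{ksx} P. G. Kevrekidis, A. Stefanov and H. Xu, Lett. Math. Phys. {\bf 106}, 1067 (2016); arXiv:1502.01995.
\bibitem{fgw} T. E. Faver, R. H. Goodman and J. D. Wright, Z. Angew. Math. Phys. {\bf 71}, 197 (2020); arXiv:2002.05573.
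\bibitem{faver} T. E. Faver, {\it Small mass nanopteron traveling waves in mass-in-mass lattices with cubic FPUT potential}, arXiv:1910.12313.
\bibitem{faverwright} T. E. Faver and J. D. Wright, SIAM J. Math. Anal. {\bf 50}, 182 (2018).
\bibitem{hw} A. Hoffman and J. D. Wright, Physica D {\bf 358}, 33 (2017).
\bibitem{beale} J. T. Beale, Commun. Pure Appl. Math. {\bf 44}, 211 (1991).
\bibitem{dl} G. Deng and C. J. Lustri, {\it Nanoptera in nonlinear woodpile chains with zero precompression}, arXiv:2105.02448.
\bibitem{ik} G. Iooss and K. Kirchg\"assner, Commun. Math. Phys. {\bf 211}, 439 (2000).
\bibitem{james} G. James, J. Nonlinear Sci. {\bf 22}, 813 (2012); arXiv:1203.0761.
\bibitem{al} J. Albert and S. Levandosky, {\it Total positivity and spectral properties of linearized operators}, arXiv:2603.23876.
\bibitem{bgk} E. S. Benilov, R. Grimshaw and E. P. Kuznetsova, Physica D {\bf 69}, 270 (1993).
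\bibitem{calvo} D. C. Calvo and T. R. Akylas, Physica D {\bf 101}, 270 (1997).
\end{thebibliography}

\end{document}
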